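\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\BX}{\mathbb{X}}
\newcommand{\BY}{\mathbb{Y}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

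\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Higher cluster categories as quotients]
{Higher cluster categories as quotients of Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen proved that in Dynkin types $A$ and $D$, the $u$-cluster
categories with $u$ odd are quotients of cluster categories.

\medskip
\noindent
We determine, for all acyclic quivers, when one higher cluster category
is a quotient of another. For $u\geq2$, a $u$-cluster category is a
quotient of a cluster category precisely when it has type $A$, or has
type $D$ with $u$ odd.

\medskip
\noindent
The remaining ones are not quotients of any $2$-Calabi-Yau category,
with one family of exceptions: type $D$ with $u$ even, in characteristic
$2$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A higher cluster category can sometimes be obtained from an ordinary one
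by setting some objects equal to zero. This paper determines exactly
when that happens. We begin with the two notions involved.

{\bf Quotient categories} are taken with respect to a class of objects
$\BX$ in a triangulated category $\sT$. Writing $\BX(A,B)$ for the
morphisms which factor through an object of $\BX$, the category
$\sT_{\BX}$ has morphism spaces $\sT(A,B)/\BX(A,B)$. We call $\sC$ a
{\em quotient} of $\sT$ if there is a linear equivalence
$\sC\simeq\sT_{\BX}$ for some $\BX$. We call it a {\em triangulated
quotient} if, moreover, $\BX$ satisfies the hypotheses of Theorem
\ref{thm:J} below and the equivalence is triangulated.

{\bf Cluster categories} were introduced in \cite{BMRRT}, and their
higher versions in \cite{Keller}. For a finite connected acyclic quiver
$Q$ and $u\geq1$, the $u$-cluster category is the orbit category
\[
  \sC_u(Q)=\sD^b(kQ)/\tau^{-1}\Sigma^u .
\]
It is $(u+1)$-Calabi-Yau, and $u=1$ gives the cluster category. We assume
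that $Q$ has at least two vertices, leaving aside the semisimple
categories of type $A_1$.

The starting point is J\o rgensen's theorem \cite[cors.\ 4.3 and 4.5]{J}:
in types $A$ and $D$, the category $\sC_u(Q)$ is a triangulated quotient
of a $1$-cluster category for $u$ odd, and of a $2$-cluster category for
$u$ even. He also observed that his method fails in type $E$, and that
there are quotients which change the type. Lamberti
\cite[sec.\ 4]{Lamberti} obtained a similar result for repetitive
cluster categories of type $A$. These theorems give sufficient conditions
for being a quotient, within Dynkin type.

{\bf The present paper} gives necessary and sufficient conditions, for
all acyclic quivers. Theorem \ref{thm:classification} lists all $Q$,
$Q'$, $u$, $v$ such that $\sC_u(Q)$ is a quotient of $\sC_v(Q')$. We also
allow an arbitrary $2$-Calabi-Yau category in place of the cluster
category. For $u\geq2$ the answer is as follows, see Corollaries
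\ref{cor:nonDynkin} and \ref{cor:A} and Theorems \ref{thm:D} and
\ref{thm:E}.
\begin{center}
\begin{tabular}{l|c|c}
 & $\sC_u(Q)$ is a quotient of & $\sC_u(Q)$ is a quotient of \\
 & a $1$-cluster category & a $2$-Calabi-Yau category \\ \hline
type $A$ & yes & yes \\
type $D$, $u$ odd & yes & yes \\
type $D$, $u$ even & no & if and only if $\chr k=2$ \\
type $E$ & no & no \\
not Dynkin & no & no
\end{tabular}
\end{center}
Each positive entry holds for triangulated quotients. Each negative entry
excludes even a linear equivalence, for any class $\BX$, and the
$2$-Calabi-Yau category is not assumed to be algebraic or of finite type.
Thus the $2$-cluster categories in J\o rgensen's theorem are never needed
in type $A$, while in type $D$ they cannot be replaced by cluster
categories. In the last two rows, no fixed Calabi-Yau dimension serves
for more than finitely many $u$.

Two general results underlie the negative entries. The first removes the
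hypotheses from the criterion \cite[thm.\ 2.3]{J} for $\sT_{\BX}$ to be
triangulated. That criterion, like its extensions in \cite{LiuZhu},
\cite{ZhangZhu}, and \cite{ZhouZhu}, assumes that approximations exist
and concerns the structure which they induce. We show that, up to a
semisimple factor, the existence of {\em any} triangulated structure on
$\sT_{\BX}$ forces $\BX$ to have approximations and to be stable under
$\tau$ (Theorem \ref{thm:any}). The second computes these approximations
from the Auslander-Reiten (AR) quiver (Proposition \ref{pro:mult}). It
implies that a higher cluster category of wild type can be a quotient of
$\sT$ only by being a direct factor of $\sT$.

Sections \ref{sec:any} and \ref{sec:boundary} prove these two results.
Section \ref{sec:finite} treats quotients with finitely many
indecomposable objects, and Section \ref{sec:clusters} contains the
classification.

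{\bf Background material. } The field $k$ is algebraically closed, and
$(-)^{\vee}=\Hom_k(-,k)$. Triangulated categories are essentially small
and $k$-linear, with finite dimensional $\Hom$ spaces and split
idempotents. Functors are $k$-linear. A triangulated category is
{\em $d$-Calabi-Yau} if $\Sigma^d$ is a Serre functor; no compatibility
with the triangulated structure is required. It is {\em algebraic} if it
is the stable category of a Frobenius category.

Classes $\BX$ are closed under isomorphisms, finite direct sums, and
direct summands. The quotient $\sT_{\BX}$ is then Krull-Schmidt. Its
indecomposable objects are those of $\sT$ outside $\BX$, and its radical
is the image of the radical $\rad$ of $\sT$. A morphism $M\to N$ is an
{\em $\BX$-monomorphism} if each morphism from $M$ to an object of $\BX$
factors through it, and an {\em $\BX$-preenvelope} if in addition
$N\in\BX$. The class $\BX$ is {\em preenveloping} if each object has a
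preenvelope. The dual notions are {\em $\BX$-epimorphism},
{\em $\BX$-precover}, and {\em precovering}.

The following collects \cite[lem.\ 2.2, thm.\ 2.3, prop.\ 3.1, and thm.\
3.2]{J}. References to \cite{J} use the numbering of the 2007 preprint.

\begin{Theorem}[J\o rgensen]
\label{thm:J}
Let $\sT$ be triangulated with Serre functor $S$, and put
$\tau=\Sigma^{-1}S$. Let $\BX$ be precovering and preenveloping with
$\tau\BX=\BX$.
\begin{enumerate}
\item $\sT_{\BX}$ is triangulated. Its suspension $\sigma$ is given by
distinguished triangles $M\to X_M\to\sigma M\to\Sigma M$ in $\sT$, where
$M\to X_M$ is an $\BX$-preenvelope.
\item $\sT_{\BX}$ has a Serre functor, and its AR translation is induced
by $\tau$. Its AR quiver is the full translation subquiver of that of
$\sT$ on the vertices outside $\BX$.
\item In a distinguished triangle $A\to B\to C\to$ of $\sT$, the first
morphism is an $\BX$-monomorphism if and only if the second is an
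$\BX$-epimorphism.
\end{enumerate}
\end{Theorem}

\section{Triangulated structures on quotient categories}
\label{sec:any}

This section shows that the hypotheses of Theorem \ref{thm:J} are
necessary.

\begin{Setup}
\label{set:main}
Let $\sT$ be a triangulated category with suspension $\Sigma$, Serre
functor $S$, and AR translation $\tau=\Sigma^{-1}S$. Let $\BX$ be a class
of objects of $\sT$.
\end{Setup}

Call an indecomposable object $M$ {\em isolated} if $\rad(-,M)=0$ and
$\rad(M,-)=0$. In a category with a Serre functor, either condition
implies the other. For instance, suppose $\rad(-,M)=0$. Then the simple
functor $\Hom(-,M)$ is supported at $M$ alone, and so is its dual
$\Hom(S^{-1}M,-)$. Hence $S^{-1}M\cong M$ and $\rad(M,-)=0$.

\begin{Lemma}
\label{lem:descend}
Let $\tau M\xrightarrow{f}E\xrightarrow{g}M\to$ be an AR triangle in
$\sT$ with $M\notin\BX$. In $\sT_{\BX}$, the morphism $g$ is right almost
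split and $f$ is a weak kernel of $g$.
\end{Lemma}

\begin{proof}
The first claim follows from the description of the radical of
$\sT_{\BX}$. For the second, let $e:A\to E$ satisfy $ge=ba$ with
$a:A\to X$, $b:X\to M$, and $X\in\BX$. Since $M\notin\BX$, the morphism
$b$ is not a split epimorphism, so $b=gc$ for some $c$. Now $g(e-ca)=0$,
so $e-ca$ factors through $f$, and $ca$ vanishes in $\sT_{\BX}$.
\end{proof}

\begin{Theorem}
\label{thm:any}
Suppose that $\sT_{\BX}$ has no isolated objects. Then $\sT_{\BX}$ admits
a triangulated structure if and only if $\BX$ is precovering and
preenveloping and $\tau\BX=\BX$.
\end{Theorem}

\begin{proof}
One direction is Theorem \ref{thm:J}. For the other, let
$\sC=\sT_{\BX}$ carry some triangulated structure. By Lemma
\ref{lem:descend} and its dual, each indecomposable object of $\sC$ has
right and left almost split morphisms. Their minimal versions complete to
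AR triangles by \cite[I.4.5]{Happel}, so $\sC$ has a Serre functor
$S_{\sC}$ by \cite[thm.\ I.2.4]{RVdB}.

Let $M$ be an object and put $N=S_{\sC}^{-1}M$. The two Serre dualities
give morphisms of functors on $\sT$,
\[
  \sT(-,M)\twoheadrightarrow\sC(-,M)\cong\sC(N,-)^{\vee}
  \hookrightarrow\sT(N,-)^{\vee}\cong\sT(-,SN).
\]
The composite has kernel $\BX(-,M)$, and by Yoneda's lemma it is induced
by a morphism $M\to SN$. Complete this to a distinguished triangle
$Z\xrightarrow{z}M\to SN\to$. Then $\BX(-,M)$ is the image of
$\sT(-,z)$. In particular $z$ factors through some $X\to M$ with
$X\in\BX$, and this morphism is an $\BX$-precover. Dually, $\BX$ is
preenveloping.

Finally, suppose that $M\notin\BX$ is indecomposable and $\tau M\in\BX$.
By Lemma \ref{lem:descend}, the morphism $g:E\to M$ is a monomorphism in
$\sC$. It splits because $\sC$ is triangulated. It also lies in the
radical, so $E=0$ in $\sC$. Hence $\rad_{\sC}(-,M)=0$ and $M$ is
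isolated, a contradiction. So $\tau M\notin\BX$, and dually
$\tau^{-1}M\notin\BX$. This proves $\tau\BX=\BX$.
\end{proof}

\begin{Remark}
The isolated objects of $\sT_{\BX}$ generate a semisimple direct factor,
which any suspension preserves. So the general case reduces to the
theorem by adding these objects to $\BX$. They must be excluded, since
the quotient which retains a single object with endomorphism ring $k$ is
always triangulated.
\end{Remark}

\begin{Lemma}
\label{lem:invariance}
Let $\Phi$ be a linear equivalence between triangulated categories with
Serre functors and without isolated objects. On objects, $\Phi$ commutes
with $S$, $\tau$, and $\Sigma$.
\end{Lemma}

\begin{proof}
The claim for $S$ holds by Yoneda's lemma, so it is enough to treat
$\tau$. In an AR triangle $\tau M\xrightarrow{f}E\xrightarrow{g}M\to$ we
have $E\neq0$ since $M$ is not isolated. Hence $f\neq0$, as $g$ would
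otherwise be a split monomorphism in the radical. The morphism $\Phi g$
is minimal right almost split, so it lies in an AR triangle with first
morphism $f':\tau\Phi M\to\Phi E$. Both $\Phi f$ and $f'$ are non-zero
weak kernels of $\Phi g$, so each factors through the other. Their
domains have local endomorphism rings, and are therefore isomorphic.
\end{proof}

The next fact is used in \cite[sec.\ 4]{J}. We include the argument.

\begin{Lemma}
\label{lem:algebraic}
In Theorem \ref{thm:J}, if $\sT$ is algebraic then so is $\sT_{\BX}$.
\end{Lemma}

\begin{proof}
Let $\sT$ be the stable category of the Frobenius category $\sE$, and let
$\BY\subseteq\sE$ be the preimage of $\BX$. The conflations on which
$\sE(Y,-)$ is exact for all $Y\in\BY$ form an exact structure, see
\cite[sec.\ 1]{DRSS}. A deflation is a $\BY$-epimorphism if and only if
its image in $\sT$ is an $\BX$-epimorphism, and dually. So by Theorem
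\ref{thm:J}(iii), these are also the conflations on which all $\sE(-,Y)$
are exact.

An $\BX$-precover of an object, together with a deflation from a
projective, gives a deflation of the new structure starting in $\BY$. The
dual statement also holds. Thus the new structure is Frobenius, with
projective-injective objects $\BY$. Its stable category is $\sT_{\BX}$,
and its standard triangles are the ones constructed in \cite[sec.\ 1]{J}.
\end{proof}

\section{The boundary of a quotient category}
\label{sec:boundary}

This section works under the hypotheses of Theorem \ref{thm:J}. The
following formula is analogous to one of Keller and Scherotzke \cite{KS}
for resolutions over Nakajima categories.

\begin{Proposition}
\label{pro:mult}
Let $M\notin\BX$ be indecomposable, with left minimal $\BX$-preenvelope
$i:M\to X_M$. Let $\tau Y\xrightarrow{f}E\xrightarrow{g}Y\to$ be an AR
triangle with $Y\in\BX$. Then $Y$ has multiplicity
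$\dim_k\sT_{\BX}(M,E)$ in $X_M$.
\end{Proposition}

\begin{proof}
The map $\sT(X_M,Y)\to\sT(M,Y)$ is surjective. Its kernel lies in
$\rad(X_M,Y)$, since by minimality no split epimorphism $X_M\to Y$
annihilates $i$. So the multiplicity is the dimension of
\[
  \sT(X_M,Y)/\rad(X_M,Y)\cong\sT(M,Y)/\big(\rad(X_M,Y)\circ i\big).
\]
Here $\rad(X_M,Y)\circ i=g\circ\sT(X_M,E)\circ i=g\circ\BX(M,E)$. The map
$\sT(M,g)$ is surjective because $M\not\cong Y$. Its kernel consists of
morphisms factoring through $\tau Y\in\BX$, so is contained in
$\BX(M,E)$. Hence the displayed space is isomorphic to
$\sT(M,E)/\BX(M,E)$.
\end{proof}

The {\em boundary} $\partial$ is the set of vertices $N\notin\BX$ of the
AR quiver of $\sT$ which have an arrow to a vertex in $\BX$. Since
$\tau\BX=\BX$, the boundary is $\tau$-stable, and it is also the set of
$N\notin\BX$ which receive an arrow from $\BX$.

\begin{Corollary}
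\label{cor:boundary}
Let $M\notin\BX$ be indecomposable.
\begin{enumerate}
\item Only finitely many $N\in\partial$ have $\sT_{\BX}(M,N)\neq0$.
\item If there are no such $N$, then $\sT(M,\BX)=0$ and
$\sigma M\cong\Sigma M$.
\item If $\partial$ is empty, then $\sT\simeq\BX\times\sT_{\BX}$ as
triangulated categories.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Proposition \ref{pro:mult}, each $N$ in (i) has an arrow to one of the
finitely many indecomposable summands of $X_M$. In (ii) the proposition
gives $X_M=0$.

For (iii), let $\sT'$ be $\add$ of the indecomposable objects outside
$\BX$. By (ii) and its dual, there are no non-zero morphisms between
$\sT'$ and $\BX$ in either direction, and $\Sigma^{\pm1}$ preserve
$\sT'$. So $\sT=\BX\times\sT'$ is a product of triangulated subcategories,
and $\sT'\simeq\sT_{\BX}$.
\end{proof}

\section{Finite quotient categories}
\label{sec:finite}

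Let $\sT$ be as in Setup \ref{set:main}. For a set $\cV$ of vertices of
its AR quiver, write $\sT\langle\cV\rangle=\sT_{\BX}$, where $\BX$ is
$\add$ of all the other vertices. The next lemma adapts an argument of
Auslander and Smal\o\ \cite{AuslanderSmalo} for module categories.

\begin{Lemma}
\label{lem:finite}
If $\cV$ is finite and $\tau$-stable, then $\sT\langle\cV\rangle$ is a
triangulated quotient of $\sT$, with AR quiver the full subquiver on
$\cV$.
\end{Lemma}

\begin{proof}
By Theorem \ref{thm:J} and duality, it is enough to show that $\BX$ is
precovering. Each functor $\rad^j(-,M)$ is finitely generated. Indeed, if
$E_j\to M$ generates it, then composing with the right almost split
morphisms to the summands of $E_j$ gives a generator of
$\rad^{j+1}(-,M)$. It follows that $\sT(-,M)/\rad^j(-,M)$ has finite
length.

The radical of $\sT\langle\cV\rangle$ is nilpotent because $\cV$ is
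finite, so $\rad^j(-,M)\subseteq\BX(-,M)$ for some $j$. Hence $\BX(-,M)$
is finitely generated. A generator factors through some $X\to M$ with
$X\in\BX$, and this is a precover.
\end{proof}

Let $\Delta$ be a Dynkin diagram of type $A$, $D$, or $E$ with at least
two vertices, and let $h$ be its Coxeter number. Thus $h=n+1$ for $A_n$,
$h=2n-2$ for $D_n$, and $h=12,18,30$ for $E_6,E_7,E_8$. Let $\nu$ be the
non-trivial automorphism of $\Delta$ in types $A_n$, $D_n$ with $n$ odd,
and $E_6$, and let $\nu=\id$ otherwise. Type $D_n$ always has $n\geq4$;
its branch vertex is $n-2$, with the leaves $n-1$ and $n$ attached.

Choose a bipartition $\epsilon$ of $\Delta$ with values in $\BZ/2$. The
translation quiver $\BZ\Delta$ has vertices $(i,p)$ with
$p\equiv\epsilon(i)$ modulo $2$, and arrows $(i,p)\to(j,p+1)$ for
adjacent $i,j$. Each automorphism has the form
\[
  (\phi,L):(i,p)\mapsto(\phi i,p+L),
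\]
where $\phi$ is an automorphism of $\Delta$. For $L>0$, denote the
quotient of $\BZ\Delta$ by this automorphism by $\Gamma(\Delta,\phi,L)$.

The mesh category $k(\BZ\Delta)$ is the category of indecomposable
objects of $\sD^b(k\Delta)$, see \cite[I.5.6]{Happel}. On vertices we have
$\tau=(\id,-2)$, $\Sigma=(\nu,h)$, and $S=(\nu,h-2)$. By Serre duality,
paths of length greater than $h-2$ vanish in $k(\BZ\Delta)$.

\begin{Theorem}[Riedtmann, Xiao-Zhu, Amiot, Keller]
\label{thm:known}
Let $\sU$ be a triangulated category whose AR quiver is finite and
connected and has at least one arrow.
\begin{enumerate}
\item The AR quiver is isomorphic to some $\Gamma(\Delta,\phi,L)$. It
determines $L$, and determines $(\Delta,\phi)$ up to isomorphism.
\item There is a functor $F:k(\BZ\Delta)\to\sU$ which induces the
projection on vertices, sends arrows to irreducible morphisms, and gives
bijections
\[
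  \textstyle\bigoplus_{Fc=Fb}k(\BZ\Delta)(a,c)\to\sU(Fa,Fb).
\]
The suspension of $\sU$ acts on the AR quiver by $(\nu,h)$.
\item If $L>h$ and $\sU$ is algebraic, then $\sU$ is triangulated
equivalent to every algebraic triangulated category with the same AR
quiver.
\end{enumerate}
\end{Theorem}

Parts (i) and (ii) are in \cite{XiaoZhu} and \cite[secs.\ 2, 4,
5]{Amiot}, and build on \cite{Riedtmann}. In (iii), the inequality $L>h$
says that $\sU$ has more indecomposable objects than $k\Delta$ has
indecomposable modules. By \cite[sec.\ 6]{Amiot}, $\sU$ is then linearly
equivalent to $\add$ of the mesh category of its AR quiver. By
\cite{KellerRemark}, the linear category determines the algebraic
triangulated category; see also \cite{Muro}.

\begin{Lemma}
\label{lem:sub}
Up to isomorphism, the connected $\tau$-stable full subquivers of
$\Gamma(\Delta',\phi',L')$ with at least one arrow are the quivers
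\[
  \Gamma(\Delta,\phi'^{\,r}|_{\Delta},rL').
\]
Here $\Delta\subseteq\Delta'$ is a connected subdiagram with at least two
vertices, $\phi'^{\,r}\Delta=\Delta$, and
$\Delta,\phi'\Delta,\dots,\phi'^{\,r-1}\Delta$ are pairwise disjoint and
non-adjacent. If $\Delta$ has type $D$ or $E$, then $r=1$.
\end{Lemma}

\begin{proof}
The preimage in $\BZ\Delta'$ of a $\tau$-stable full subquiver is $\BZ J$
for a $\phi'$-stable full subgraph $J$ of $\Delta'$. The subquiver is
connected precisely when $\phi'$ permutes the components of $J$
transitively. If there are $r$ components and $\Delta$ is one of them,
then the stabilizer of $\BZ\Delta$ is generated by $(\phi',L')^r$. The
last claim holds because $\Delta'$ has at most one branch vertex.
\end{proof}

The next proof uses subadditive functions in the manner of Happel,
Preiser, and Ringel \cite{HPR}. Primes on $h$ and $\nu$ refer to
$\Delta'$.

\begin{Proposition}
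\label{pro:branch}
Suppose that $\Gamma(\Delta,\phi,L)$, with $\Delta$ of type $D$ or $E$,
is a $\tau$-stable full subquiver of the AR quiver of $\sT$.
\begin{enumerate}
\item The component $\Gamma$ containing it is finite, and is the AR
quiver of a triangulated direct factor of $\sT$.
\item $\Gamma\cong\Gamma(\Delta',\phi',L)$, where $\Delta$ is a
$\phi'$-stable subdiagram of $\Delta'$ and $\phi'|_{\Delta}=\phi$.
\item If $\sT$ is $d$-Calabi-Yau, then $(\nu'^{\,d-1},(d-1)h'+2)$ is a
power of $(\phi',L)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A neighbour of a $\tau$-periodic vertex is $\tau$-periodic, because AR
quivers are locally finite. So $\Gamma$ is a union of finite connected
$\tau$-stable sets $\cV$ containing the given subquiver. By Lemmas
\ref{lem:finite} and \ref{lem:sub} and Theorem \ref{thm:known}(i), each
$\cV$ spans a quiver $\Gamma(\Delta'',\phi'',L)$ with $\Delta''$ of type
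$D$ or $E$. To see that $\Gamma$ is finite, it is enough to bound $n$
when $\Delta''=D_n$.

Fix a vertex $B$ of the given subquiver lying over the branch vertex of
$\Delta$. Put $\ell(A)=\sum_{B'}\dim_k\sT(B',A)$, where $B'$ runs through
the finite $\tau$-orbit of $B$. This function is $\tau$-invariant. An AR
triangle $\tau A\to E\to A\to$ gives $\ell(E)\leq2\ell(A)$. The
inequality is strict for $A=B$, since $\id_B$ does not lift to $E$.

Pulling back to $\BZ D_n$ gives integers $\ell_1,\dots,\ell_n\geq0$ with
$\ell_{n-2}=\ell(B)$ and
\[
  2\ell_{n-1}\geq\ell_{n-2},\qquad 2\ell_n\geq\ell_{n-2},\qquad
  2\ell_{n-2}>\ell_{n-3}+\ell_{n-1}+\ell_n .
\]
Hence $\ell_{n-3}<\ell_{n-2}$. The inequalities
$2\ell_i\geq\ell_{i-1}+\ell_{i+1}$ for $2\leq i\leq n-3$ now give
$\ell_1<\dots<\ell_{n-2}$. Thus $n\leq\ell(B)+3$, and $\Gamma$ is finite.

The quotient $\sT\langle\Gamma\rangle$ has empty boundary, so it is a
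direct factor by Corollary \ref{cor:boundary}(iii). This proves (i), and
(ii) follows by taking $\cV=\Gamma$.

In (iii), $\tau^{-1}\Sigma^{d-1}$ fixes each vertex of $\Gamma$. By
Theorem \ref{thm:known}(ii), the automorphism
$(\nu'^{\,d-1},(d-1)h'+2)$ therefore agrees at each vertex of
$\BZ\Delta'$ with some power of $(\phi',L)$. The second coordinate shows
that the exponent is the same at all vertices.
\end{proof}

The last result of this section is an obstruction which the action of
$\Sigma$ on objects does not detect. It comes from a sign which is known
to occur in the Nakayama automorphism of mesh algebras, see
\cite[sec.\ 6]{Dugas} and \cite[sec.\ 4]{AndreuSaorin}. We give a direct
proof, which does not assume that the category is a mesh category.

\begin{Proposition}
\label{pro:sign}
Let $n\geq4$ be even and let $N$ be an odd divisor of $n$. If a
$2$-Calabi-Yau category $\sT$ has AR quiver $\Gamma(D_n,\id,2N)$, then
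$\chr k=2$.
\end{Proposition}

\begin{proof}
Take $S=\Sigma^2$, so that $\tau=\Sigma$. Serre duality is given by
linear forms $\tr:\sT(A,\Sigma^2A)\to k$ satisfying
\begin{equation}
\label{equ:trace}
  \tr(b\circ a)=\tr(\Sigma^2a\circ b)
  \quad\text{for } a:A\to A',\ b:A'\to\Sigma^2A .
\end{equation}
In particular, $\tr(\Sigma^2w)=\tr(w)$, and
$\tr(\Sigma^2\theta\circ w\circ\theta^{-1})=\tr(w)$ for each isomorphism
$\theta$. For $A$ indecomposable, the morphisms $w:A\to\Sigma^2A$ with
$w\circ\rad=0$ form a line on which $\tr$ is non-zero. Its non-zero
elements are the connecting morphisms of the AR triangles ending in $A$,
see \cite[prop.\ I.2.3]{RVdB}.

{\em Step 1: Normalized meshes.} Let $B$ be an object in the $\tau$-orbit
of the branch vertex. Choose an AR triangle
\[
  \Sigma B\xrightarrow{f}E\xrightarrow{g}B\xrightarrow{w}\Sigma^2B
  \quad\text{with}\quad\tr(w)=1 .
\]
The object $E$ has three non-isomorphic indecomposable summands, lying in
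the $\tau$-orbits $n-1$, $n$, and $n-3$. Let $x_B,y_B,z_B:\Sigma B\to B$
be the corresponding three terms of $gf$. Their sum is zero.

The morphism $w$ determines the triangle up to an isomorphism of $E$, and
the three idempotents of $\End(E)$ are unique modulo the radical. So
$x_B,y_B,z_B$ are well defined modulo $\rad^3$. Applying $\Sigma^2$ to
the triangle, or transporting it along an isomorphism $\theta:B\to B'$,
gives another AR triangle with trace $1$. Hence, modulo $\rad^3$,
\begin{equation}
\label{equ:natural}
  \Sigma^2x_B\equiv x_{\Sigma^2B},\qquad
  \theta\circ x_B\equiv x_{B'}\circ\Sigma\theta,
\end{equation}
and likewise for $y$.

{\em Step 2: Alternating words.} Fix $B$. For $i\geq0$ put
$B_i=\Sigma^iB$, and write $x_i,y_i,z_i:B_{i+1}\to B_i$ for the above
morphisms. As $n$ is even, the alternating words with $n-2$ letters are
\[
  s_i=x_iy_{i+1}x_{i+2}\cdots y_{i+n-3},\qquad
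  s_i'=y_ix_{i+1}y_{i+2}\cdots x_{i+n-3}.
\]
We claim that $s_i'=-s_i\neq0$.

In $k(\BZ D_n)$, let $\xi,\eta,\zeta$ denote the paths of length two
between consecutive branch vertices which pass through the orbits $n-1$,
$n$, $n-3$. The mesh relations give $\xi+\eta+\zeta=0$ and
$\xi^2=\eta^2=\zeta^{n-2}=0$. They also show that each path between
branch vertices is, up to sign, a word in $\xi,\eta,\zeta$. So the
non-zero space of morphisms from a branch vertex $b$ to $Sb$ is spanned
by the two alternating words in $\xi,\eta$ with $n-2$ letters. Their sum
is $\zeta^{n-2}=0$, so both are non-zero.

By Theorem \ref{thm:known}(ii), we have $\rad^{2n-3}=0$ in $\sT$. Hence a
word with $n-2$ letters is unchanged if its letters are changed modulo
$\rad^3$. The spaces of irreducible morphisms are at most
one-dimensional, so such a word in the $x_j,y_j,z_j$ is a non-zero
multiple of the image under $F$ of the corresponding word in
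$\xi,\eta,\zeta$. It follows that $s_i\neq0$, and that
\[
  0=z_i\cdots z_{i+n-3}=(x_i+y_i)\cdots(x_{i+n-3}+y_{i+n-3})=s_i+s_i' .
\]

{\em Step 3: Traces.} Choose an isomorphism $\theta_0:B_0\to B_N$, and
put $\theta_i=\Sigma^i\theta_0$. Since $N$ divides $n$, there are
isomorphisms
\[
  \Theta_i=\theta_{i+n-N}\cdots\theta_{i+N}\theta_i:B_i\to B_{i+n},
\]
and $\Sigma\Theta_i=\Theta_{i+1}$. The morphism
$\Theta_is_i:B_{i+n-2}\to\Sigma^2B_{i+n-2}$ is non-zero and is
annihilated by the radical. So $t_i=\tr(\Theta_is_i)$ is non-zero.

By \eqref{equ:natural} we have
$\Theta_ix_i\equiv x_{i+n}\Theta_{i+1}\equiv
(\Sigma^2x_{i+n-2})\Theta_{i+1}$. Using \eqref{equ:trace}, we get
\begin{align*}
  t_i&=\tr\big(\Sigma^2x_{i+n-2}\circ\Theta_{i+1}y_{i+1}\cdots y_{i+n-3}\big)\\
     &=\tr\big(\Theta_{i+1}y_{i+1}\cdots y_{i+n-3}\,x_{i+n-2}\big)
      =\tr(\Theta_{i+1}s_{i+1}')=-t_{i+1}.
\end{align*}
On the other hand, \eqref{equ:natural} gives
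$\theta_is_i=s_{i+N}\theta_{i+n-2}$, and
$\Theta_{i+N}\theta_i=\theta_{i+n}\Theta_i$ by construction. Therefore
\[
  \Theta_{i+N}s_{i+N}
  =\Sigma^2\theta_{i+n-2}\circ\Theta_is_i\circ\theta_{i+n-2}^{-1},
\]
so $t_{i+N}=t_i$. As $N$ is odd, $t_0=t_N=-t_0$, whence $\chr k=2$.
\end{proof}

\section{Cluster categories}
\label{sec:clusters}

This section proves the results stated in the introduction. The category
$\sC_u(Q)$ is triangulated and algebraic by \cite{Keller}. Its AR quiver
is that of $\sD^b(kQ)$ modulo $\tau^{-1}\Sigma^u$, see
\cite[prop.\ 1.3]{BMRRT}, and it has no isolated objects.

Suppose that $\sC_u(Q)\simeq\sT_{\BX}$ as linear categories. By Theorem
\ref{thm:any}, the class $\BX$ satisfies the hypotheses of Theorem
\ref{thm:J}. By Lemma \ref{lem:invariance}, the equivalence respects AR
translations and suspensions on objects. In particular, the AR quiver of
$\sC_u(Q)$ is a $\tau$-stable full subquiver of that of $\sT$. This will
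be used without further comment.

\subsection{Non-Dynkin type}

Let $Q$ be non-Dynkin. We recall the shape of $\sD^b(kQ)$ from
\cite[I.5.5]{Happel} and \cite{RingelWild,RingelTame}. The component
containing the projective modules is called {\em transjective}. It is
infinite, has finitely many $\tau$-orbits, and has no $\tau$-periodic
vertices. If $Q$ is wild, the regular components have shape
$\BZ A_{\infty}$. If $Q$ is Euclidean, they are infinitely many tubes
$\BZ A_{\infty}/\tau^r$, with no $\Hom$ or $\Ext^1$ between distinct
tubes.

The components of $\sC_u(Q)$ are the $\Sigma^iK$ with $0\leq i<u$ and $K$
transjective or regular. Thus each indecomposable object $R$ of
$\sC_u(Q)$ satisfies
\begin{equation}
\label{equ:period}
  \Sigma^iR\text{ lies in the $\tau$-orbit of }R
  \iff u\text{ divides }i .
\end{equation}

\begin{Theorem}
\label{thm:nonDynkin}
Let $Q$ be non-Dynkin, and suppose $\sT_{\BX}\simeq\sC_u(Q)$ with $\sT$
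as in Setup \ref{set:main}.
\begin{enumerate}
\item The boundary $\partial$ is finite and is contained in tubes. If $Q$
is wild, then $\sT\simeq\BX\times\sT_{\BX}$.
\item There is an indecomposable object $R$ for which
\eqref{equ:period} holds in $\sT$ for all $i\geq0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Identify $\sT_{\BX}$ with $\sC=\sC_u(Q)$, and put
$P=\bigoplus_{i=0}^{u-1}\Sigma^ikQ$. Each indecomposable object $N$ of
$\sC$ has the form $\Sigma^iN'$ with $0\leq i<u$ and $N'$ transjective or
regular. For $j\gg0$ the object $\tau^{-j}N'$ is a non-zero $kQ$-module,
so $\sC(P,\tau^{-j}N)\neq0$.

By Corollary \ref{cor:boundary}(i), only finitely many objects of
$\partial$ receive a non-zero morphism from $P$. Since $\partial$ is
$\tau$-stable, each $N\in\partial$ must be $\tau$-periodic, and so lies
in a tube. Periodicity then gives $\sC(P,N)\neq0$ for every
$N\in\partial$, so $\partial$ is finite. If $Q$ is wild, there are no
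tubes and Corollary \ref{cor:boundary}(iii) applies.

(ii) If $Q$ is wild, let $R$ be any indecomposable object of $\sC$. If
$Q$ is Euclidean, take $R$ in a tube none of whose suspensions meets
$\partial$. In both cases $\sC(\sigma^iR,N)=0$ for all $i$ and all
$N\in\partial$. Corollary \ref{cor:boundary}(ii) and induction give
$\Sigma^iR\cong\sigma^iR$ for $i\geq0$, where $\Sigma$ is the suspension
of $\sT$. So \eqref{equ:period} carries over from $\sC$ to $\sT$.
\end{proof}

\begin{Corollary}
\label{cor:nonDynkin}
Let $Q$ be non-Dynkin and $d\geq2$. If $\sC_u(Q)$ is a quotient of a
$d$-Calabi-Yau category, then $u$ divides $d-1$. In particular, $d=2$
forces $u=1$.
\end{Corollary}

\begin{proof}
In a $d$-Calabi-Yau category we have $\Sigma^{d-1}R\cong\tau R$.
\end{proof}

\subsection{Mixed type}

If $Q$ has Dynkin type $\Delta$, we also write $\sC_u(\Delta)$ for
$\sC_u(Q)$. Its AR quiver is
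\[
  \Gamma(\Delta,\nu^u,uh+2).
\]
Call $(\Delta,u)$ {\em twisted} if $\nu^u\neq\id$. This means that $u$ is
odd and $\Delta$ is $A_m$ with $m\geq2$, or $D_m$ with $m$ odd, or $E_6$.

\begin{Lemma}
\label{lem:criterion}
Let $\sT$ be as in Setup \ref{set:main} and algebraic. The following are
equivalent: $\sC_u(\Delta)$ is a quotient of $\sT$; it is a triangulated
quotient of $\sT$; the AR quiver of $\sT$ has a $\tau$-stable full
subquiver isomorphic to $\Gamma(\Delta,\nu^u,uh+2)$.
\end{Lemma}

\begin{proof}
Only the passage from the third condition to the second is still needed.
Let $\cV$ be the vertex set of the subquiver. By Lemmas \ref{lem:finite}
and \ref{lem:algebraic}, $\sT\langle\cV\rangle$ is an algebraic
triangulated quotient of $\sT$ with the same AR quiver as
$\sC_u(\Delta)$. Since $uh+2>h$, Theorem \ref{thm:known}(iii) applies.
\end{proof}

In the next theorem, $\Delta$ and $\Delta'$ denote the types of $Q$ and
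$Q'$ when these are Dynkin, with Coxeter numbers $h$ and $h'$.

\begin{Theorem}
\label{thm:classification}
Let $Q$ and $Q'$ be connected acyclic quivers with at least two vertices,
and let $u,v\geq1$. Then $\sC_u(Q)$ is a quotient of $\sC_v(Q')$ if and
only if one of the following holds. In each case it is a triangulated
quotient.
\begin{enumerate}
\item $Q$ is not Dynkin, $u=v$, and $kQ$ and $kQ'$ are derived
equivalent.
\item $uh=vh'$, neither $(\Delta,u)$ nor $(\Delta',v)$ is twisted, and
$\Delta$ is a subdiagram of $\Delta'$.
\item $uh=vh'$, both pairs are twisted, and $(\Delta,\Delta')$ is
$(A_m,A_n)$ or $(D_m,D_n)$ with $m\leq n$, or one of $(A_3,D_n)$,
$(A_3,E_6)$, $(E_6,E_6)$.
\item $uh=vh'$, only $(\Delta',v)$ is twisted, and $(\Delta,\Delta')$ is
$(A_m,D_n)$ with $m\leq n-2$, or $(A_2,E_6)$.
\item $(\Delta,\Delta')=(A_m,A_n)$ with $n\geq2m+1$, $u$ is even, $v$ is
odd, and $u(m+1)=2v(n+1)+2$.
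\item $\Delta=A_m$, $u$ is even, and $Q'$ is Euclidean with a tube of
rank $\frac{u}{2}(m+1)+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\sT=\sC_v(Q')$. First let $Q$ be non-Dynkin, and suppose
$\sC_u(Q)\simeq\sT_{\BX}$. By Theorem \ref{thm:nonDynkin}(i), the
transjective component of $\sC_u(Q)$ does not meet the boundary, so it is
a whole component of the AR quiver of $\sT$. It is infinite with finitely
many $\tau$-orbits. Hence $Q'$ is not Dynkin, and the transjective
components of $\sD^b(kQ)$ and $\sD^b(kQ')$ are isomorphic. So $kQ$ and
$kQ'$ are derived equivalent by \cite[I.5.7]{Happel}. Comparing Theorem
\ref{thm:nonDynkin}(ii) with \eqref{equ:period} for $\sC_v(Q')$ gives
$u=v$. Conversely, (i) implies that $\sC_u(Q)$ and $\sT$ are triangulated
equivalent.

From now on let $Q$ be Dynkin. By Lemma \ref{lem:criterion}, we must
decide when $\Gamma(\Delta,\nu^u,uh+2)$ is a $\tau$-stable full subquiver
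of the AR quiver of $\sT$.

If $Q'$ is not Dynkin, a finite connected $\tau$-stable subquiver lies in
a tube, of rank $r$ say. It consists of consecutive $\tau$-orbits, so has
the form $\Gamma(A_m,\id,2r)$. This gives (vi).

If $Q'$ is Dynkin, apply Lemma \ref{lem:sub} with $\phi'=\nu'^{\,v}$ and
$L'=vh'+2$, and compare the data using Theorem \ref{thm:known}(i). When
$(\Delta',v)$ is not twisted, we have $\phi'=\id$ and $r=1$, which gives
(ii). When it is twisted, $\phi'=\nu'$ has order two, so $r$ is $1$ or
$2$.

For $r=1$, the condition is that $uh=vh'$ and that $\Delta$ is a
$\nu'$-stable subdiagram on which $\nu'$ acts as $\nu^u$. The connected
$\nu'$-stable subdiagrams with at least two vertices are as follows.
\begin{center}
\begin{tabular}{c|l|l}
$\Delta'$ & $\nu'$ acts trivially & $\nu'$ acts non-trivially \\ \hline
$A_n$ & none & $A_m$ with $m\leq n$, $m\equiv n \bmod 2$ \\
$D_n$, $n$ odd & $A_m$ with $m\leq n-2$ & $A_3$; $D_m$ with $m\leq n$ \\
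$E_6$ & $A_2$ & $A_3$, $A_5$, $D_4$, $E_6$
\end{tabular}
\end{center}
The middle column gives (iv). In the last column $(\Delta,u)$ must be
twisted. This excludes $D_m$ with $m$ even. It also excludes
$A_5\subset E_6$, where $uh=vh'$ reads $u=2v$. In the first row, the
congruence follows from $u(m+1)=v(n+1)$ with $u,v$ odd. What remains is
(iii).

For $r=2$, the condition is that $\Delta$ and $\nu'\Delta$ are disjoint
and non-adjacent, that $(\Delta,u)$ is not twisted, and that
$uh+2=2(vh'+2)$. In $D_n$ there is no such $\Delta$. In $E_6$ the only
candidate is $A_2$, and $3u=24v+2$ has no solution. In $A_n$ there is
such a subdiagram $A_m$ precisely when $n\geq2m+1$, which gives (v).
\end{proof}

Cases (ii) and (iii) contain the equivalences constructed in
\cite[sec.\ 4]{J}. The construction in (v) removes a central band from a
M\"obius band and leaves a cylinder. Lamberti used it for repetitive
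cluster categories in \cite[sec.\ 4]{Lamberti}.

\subsection{Type A}

\begin{Corollary}
\label{cor:A}
For all $m\geq2$ and $u\geq1$, the category $\sC_u(A_m)$ is a
triangulated quotient of a $1$-cluster category of type $A$ or $D$. Type
$A$ can be used if and only if $u\notin\{2,4\}$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:classification} with $v=1$. For $u$ odd, use (iii)
with $\Delta'=A_n$ and $n=u(m+1)-1$. For $u$ even, put
$n=\frac{u}{2}(m+1)+1\geq m+2$ and $\Delta'=D_n$. Then (ii) applies if
$n$ is even, and (iv) if $n$ is odd.

For $u$ even and $\Delta'=A_n$, the only available case is (v). It
requires $n=\frac{u}{2}(m+1)-2\geq2m+1$, which holds precisely when
$u\geq6$.
\end{proof}

\subsection{Type D}

\begin{Theorem}
\label{thm:D}
Let $m\geq4$ and $u\geq1$.
\begin{enumerate}
\item $\sC_u(D_m)$ is a quotient of a $1$-cluster category if and only if
$u$ is odd. It is then a triangulated quotient.
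\item For $u$ even, $\sC_u(D_m)$ is a quotient of a $2$-Calabi-Yau
category if and only if $\chr k=2$. It is then a triangulated quotient of
the $2$-Calabi-Yau category $\sD^b(kD_{2N})/\tau^N$, where $N=u(m-1)+1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) For $u$ odd we recover \cite[cor.\ 4.5]{J}. The number $n=u(m-1)+1$
has the same parity as $m$, so Theorem \ref{thm:classification}(ii) or
(iii) applies with $\Delta'=D_n$ and $v=1$.

For $u$ even, $(D_m,u)$ is not twisted, so only case (ii) of that theorem
could apply. With $v=1$, it requires $\Delta'$ to be $E_7$, $E_8$, or
$D_n$ with $n$ even. Then $h'\equiv2$ modulo $4$, whereas $uh$ is
divisible by $4$.

(ii) The AR quiver of $\sC_u(D_m)$ is $\Gamma(D_m,\id,2N)$, where $N$ is
odd and $N\geq7$. Suppose that $\sC_u(D_m)$ is a quotient of a
$2$-Calabi-Yau category. By Proposition \ref{pro:branch}, that category
has a direct factor with AR quiver $\Gamma(\Delta',\phi',2N)$, where
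$\phi'$ is the identity on $D_m\subseteq\Delta'$. So $\phi'$ fixes the
branch vertex and its three neighbours, whence $\phi'=\id$.

Proposition \ref{pro:branch}(iii) now says that $\nu'=\id$ and that $N$
divides $h'/2+1$. For $E_7$ and $E_8$ this number is $10$ or $16$,
neither of which is divisible by $N$. So $\Delta'=D_n$ with $n$ even and
divisible by $N$. The direct factor is $2$-Calabi-Yau, and Proposition
\ref{pro:sign} gives $\chr k=2$.

Conversely, put $n=2N$ and $\sT=\sD^b(kD_n)/\tau^N$. By \cite[secs.\ 4
and 9.3]{Keller}, this is an algebraic triangulated category, whose
suspension and Serre functor are induced from the derived category. Its
AR quiver is $\Gamma(D_n,\id,2N)$. By Lemmas \ref{lem:sub} and
\ref{lem:criterion}, $\sC_u(D_m)$ is a triangulated quotient of $\sT$.

It remains to show that $\sT$ is $2$-Calabi-Yau when $\chr k=2$. The
category $\sD^b(kD_n)$, the functors $\Sigma$, $S$, $\tau$, and their
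canonical commutation isomorphisms arise by extension of scalars from
$\BF_2$. Over $\BF_2$, consider a skeleton of the category of
indecomposable objects. Its objects have no non-trivial automorphisms.
Its morphisms are generated by the arrows of $\BZ D_n$, and the $\Hom$
space along each arrow has a unique non-zero element. Hence an
autoequivalence of the skeleton is determined by its action on vertices,
and every natural isomorphism is an identity.

Since $n$ is even, $\Sigma^2$ and $\tau^{-2N}S$ agree on vertices. So
they are equal on the skeleton, compatibly with the action of $\tau^N$.
Therefore $\Sigma^2\cong S$ on the orbit category over $\BF_2$, and
extension of scalars gives the same for $\sT$.
\end{proof}

\begin{Remark}
In every characteristic, $\sD^b(kD_{2N})/\tau^N$ satisfies
$\Sigma^2M\cong SM$ for each object $M$ and has $\sC_u(D_m)$ as a
triangulated quotient. Outside characteristic $2$, these isomorphisms
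cannot be made natural.
\end{Remark}

\begin{Remark}
The preprint version of \cite[thm.\ 4.4]{J} assumes that $(D_n,v)$ is
twisted if $(D_m,u)$ is. By Theorem \ref{thm:classification}, the
converse implication must be assumed as well. For example, $\sC_2(D_4)$
is not a quotient of $\sC_1(D_7)$. This does not affect
\cite[cor.\ 4.5]{J}.
\end{Remark}

\subsection{Type E}

\begin{Theorem}
\label{thm:E}
Let $\Delta$ have type $E$ and let $d\geq2$. If $\sC_u(\Delta)$ is a
quotient of a $d$-Calabi-Yau category, then $uh+2$ divides $(d-1)h'+2$
for some $h'\in\{12,18,30\}$. In particular $u\leq\frac52(d-1)$, and
$d=2$ forces $u=1$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{pro:branch} with $L=uh+2$. The diagram $\Delta'$
contains $\Delta$, so it has type $E$, and part (iii) of the proposition
gives the divisibility. The bound follows from $h\geq12$ and $h'\leq30$.

For $d=2$, the number $uh+2$ divides $14$, $20$, or $32$. If $u\geq2$,
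then $uh+2\geq26$, so $uh=30$. This is impossible for $u\geq2$ and
$h\in\{12,18,30\}$.
\end{proof}

In \cite[rmk.\ 4.7]{J} it was suggested that the higher cluster
categories of type $E$ are not all accounted for by $1$- and $2$-cluster
categories. Theorem \ref{thm:E} proves this in a stronger form: they are
not all quotients of Calabi-Yau categories of dimension between $2$ and
any given bound.

\end{document}
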